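# Cauchy matrix structure and the initial value problem for a nonisospectral three-component mKdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract:** The third nonisospectral three-component mKdV equation (NTCmKdV-III) of Tian, Li, Li, Li and Yao has a quadratic spectral flow, which carries the continuous spectrum to infinity in finite time. Its known solutions are solitons and multi-pole solutions. We solve its initial value problem for every Schwartz datum and every matrix size, with no assumption on eigenvalues or spectral singularities. There is a unique bounded smooth solution that decays rapidly as $x\to-\infty$. Its lifespan is exactly the reciprocal of the largest positive spectral singularity, and is infinite if there is none. The solution develops a nondecaying tail at $+\infty$, whose amplitude we compute. If there is no nonnegative spectral singularity, it converges as $t\to\infty$ to a profile of Painlevé IV type.

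**Keywords:** nonisospectral mKdV equation; Cauchy matrix approach; initial value problem; spectral singularity; Painlevé IV

**MSC:** 35Q53; 37K10; 37K15

## 1 Introduction

Integrable equations with a moving spectral parameter have coefficients that depend on $x$, and they model waves in nonuniform media. They have been studied by the spectral transform [2], by Darboux transformations [3,4], and by the Cauchy matrix approach [5]. Using the last method, Tian et al. [1] derived three nonisospectral three-component mKdV equations and constructed their soliton and multi-pole solutions. The first two have affine spectral flows. The third, in matrix form, is

$$u_t=u_{xxx}+3u_xu^\dagger u+3uu^\dagger u_x+\tfrac{i\gamma}{2}\big[(xu)_{xx}+2xuu^\dagger u+Au+uB\big],\tag{1.1}$$

where $u$ is $n\times n$, $A=\partial^{-1}(uu^\dagger)$, $B=\partial^{-1}(u^\dagger u)$ and $\partial^{-1}=\int_{-\infty}^x$. The NTCmKdV-III equation is the case

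$$u=2\begin{pmatrix}q_1&q_0\\q_0&q_2\end{pmatrix}.\tag{1.2}$$

The scaling $u\mapsto\lambda u(\lambda x,\lambda^3t)$ multiplies $\gamma$ by $\lambda^2$, and complex conjugation changes its sign. We therefore take $\gamma=2$. The spectral flow is then $z_t=z^2$, so a real point $\zeta>0$ reaches infinity at time $1/\zeta$. Solitons do not feel this, but general data do. To our knowledge the resulting initial value problem has not been solved, even for $n=1$.

We solve it for all Schwartz data. The main points are as follows.

* Because of the third-order dispersion, the escaping spectrum leaves through $x=+\infty$ as a bounded tail.
* Boundedness is lost exactly when a spectral singularity escapes.
* The long-time limit is in general nonzero, although the solitons of [1] decay.

We use the Hankel operator method of Pöppe [6,7], X. Zhou's treatment of spectral singularities [8], and the $\bar\partial$ steepest descent method [9,10]. The linearization in Section 2 is classical in substance. We prove it in the one-sided class that we need.

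Section 2 sets up the Cauchy matrix structure. Section 3 constructs the solution and proves its uniqueness and asymptotics. Section 4 treats the reduction (1.2), Section 5 collects the results in a theorem, and Section 6 concludes.

## 2 Cauchy matrix structure of the nonisospectral matrix mKdV equations

Let $\mathcal S_-$ be the space of smooth $n\times n$ matrix functions on $\mathbb R$ whose derivatives all decay faster than any power as $x\to-\infty$. Its seminorms are $\sup_{x\le b}\langle x\rangle^j|\partial^kF|$, so nothing is required at $+\infty$. Fix a smooth $\omega:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. In $n\times n$ blocks, write $I=(e_1,e_2)$ and

$$\sigma=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad \check u=\begin{pmatrix}0&u\\-u^\dagger&0\end{pmatrix},\quad \mathsf U(c)=\begin{pmatrix}I&c\\0&I\end{pmatrix},\quad \mathsf L(c)=\begin{pmatrix}I&0\\c&I\end{pmatrix}.$$

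### 2.1 Marchenko equation and master function

For $F\in\mathcal S_-$, put $f_x(s)=\check F(x-s)$. Let $M_x$ act from the right on $L^2(0,\infty)$ with kernel $\check F(x-s-s')$. It is skew-adjoint, so $\|(I-M_x)^{-1}\|\le1$. Define the master function $S$ and the map $\Phi$ by

$$S(x,\cdot)=f_x+S(x,\cdot)M_x,\tag{2.1}$$

$$\Phi(F)(x)=S_{12}(x,0)=F(x)+\Big(\int_0^\infty\big[f_x(I-M_x)^{-1}\big](s)\,f_x(s)\,ds\Big)_{12}.\tag{2.2}$$

When $M_x$ has finite rank, this is a Cauchy matrix formula of the kind used in [1].

Differentiating (2.2) shows that $\Phi$ maps $\mathcal S_-$ into itself and smooth curves to smooth curves. Clearly $\Phi(F)$ on $(-\infty,b]$ depends only on $F$ on $(-\infty,b]$.

The converse also holds. Suppose $\Phi(F)=\Phi(\tilde F)$ on $(-\infty,b]$, and let $e=|F-\tilde F|$. The resolvent identity gives

$$e(x)\le c(x)\big(\|e\|_{L^1(-\infty,x)}+\|e\|_{L^2(-\infty,x)}\big),\qquad x\le b,$$

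with $c$ rapidly decreasing at $-\infty$. Gronwall's lemma for $\int_{-\infty}^x\langle y\rangle^2e^2dy$ gives $e=0$ there.

### 2.2 Scattering data

Let $u$ be Schwartz and consider

$$\Psi_x=X\Psi,\qquad X=-\tfrac{iz}2\sigma+\check u.\tag{2.3}$$

We use the following standard facts [8,11]. For real $z$ there are unitary solutions $\mu e^{-izx\sigma/2}$ and $\tilde\mu e^{-izx\sigma/2}$ of determinant one, where $\mu=(\varphi,\chi)\to I$ at $-\infty$ and $\tilde\mu=(\tilde\chi,\psi)\to I$ at $+\infty$. There is a kernel $S=(S_1,S_2)$, smooth and rapidly decreasing in $s\ge0$, with

$$\varphi=e_1+\int_0^\infty S_1e^{izs}ds,\qquad\chi=e_2+\int_0^\infty S_2e^{-izs}ds,\qquad S(x,0)=\begin{pmatrix}-A&u\\-u^\dagger&-B\end{pmatrix}.\tag{2.4}$$

We show below that it is the master function.

The functions $\varphi$, $\psi$, $a=\lim_{x\to+\infty}\varphi_1$ and $d(z)=\chi(x,\bar z)^\dagger\psi(x,z)$ are holomorphic in $\mathbb C_+$ and smooth up to $\mathbb R$. Moreover $(\varphi,\psi),a,d=I+O(1/z)$, $a',d'=O(z^{-2})$ and $\det a=\det d$. Let

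$$Z=\{z\in\overline{\mathbb C}_+:\det d(z)=0\}.$$

This set is compact. Its real points, the *spectral singularities*, form a null set.

Put $m=(\varphi,\psi d^{-1})$ and $D=\operatorname{diag}(a,d^{-1})$. The reflection coefficients $\rho,\tilde\rho$ are defined on $\mathbb R\setminus Z$ by

$$m=\mu\,\mathsf U(-\rho e^{-izx})=\tilde\mu\,\mathsf L(\tilde\rho e^{izx})D.\tag{2.5}$$

The products $\rho d$ and $\tilde\rho a$ are Schwartz. Computing $m^\dagger m$ in both ways gives

$$D^\dagger D=\operatorname{diag}\big((I+\rho\rho^\dagger)^{-1},I+\rho^\dagger\rho\big),\qquad d\tilde\rho a=-(I+\rho^\dagger\rho)^{-1}\rho^\dagger.\tag{2.6}$$

Following [8], choose $b_0$ so that $u_l=\omega(x-b_0)u$ satisfies $\int\|u_l\|dx\le1/4$. By the Volterra series, $u_l$ has empty zero set, so its reflection coefficient $\rho_l$ is Schwartz.

For $x\le b_0$, the matrix $Y=\mu\mathsf U(-\rho_le^{-izx})$ is the $m$ of $u_l$. By (2.3), for every $x$ it is holomorphic in $\mathbb C_+$, smooth up to $\mathbb R$, and of determinant one. Hence $g=\rho-\rho_l$ extends meromorphically:

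$$g=e^{izb_0}\varphi_1^{-1}(Y_{12}-m_{12})\big|_{x=b_0}.\tag{2.7}$$

It is smooth on $\overline{\mathbb C}_+\setminus Z$. The mirror construction at $+\infty$ gives $\tilde\rho=\rho_r+\tilde g$ and $\tilde Y$ with the same properties. Thus in $\mathbb C_+$

$$m=Y\,\mathsf U(-ge^{-izx})=\tilde Y\,\mathsf L(\tilde ge^{izx})D.\tag{2.8}$$

Take any $b>\sup(Z\cap\mathbb R)$. Let $\Gamma$ follow $\mathbb R$ from $-\infty$, pass above all of $Z$ along an arc in $\mathbb C_+$, and return to $\mathbb R$ at $b$. Set

$$F(x)=\frac1{2\pi}\int_{\mathbb R}\rho_le^{-izx}dz+\frac1{2\pi}\int_\Gamma ge^{-izx}dz.\tag{2.9}$$

The first term is Schwartz. The second is smooth, and vanishes for $x<b_0$ by (2.7) and Jordan's lemma. So $F\in\mathcal S_-$.

For $s>0$, use Fourier inversion in (2.4) and move the second column of $Y$ from $\mathbb R$ to $\Gamma$. This gives

$$S_2(x,s)-e_1F(x-s)-\int_0^\infty S_1(x,s')F(x-s-s')ds'=\frac1{2\pi}\int_\Gamma(\psi d^{-1}-e_2)e^{izs}dz=0.$$

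This is the second block column of (2.1). The first follows in the same way from the first column of $(m(\bar z)^\dagger)^{-1}$ in $\mathbb C_-$. Hence $\Phi(F)=u$.

For general $u\in\mathcal S_-$, apply this to $\omega(x-b_1)u$ and let $b_1\to\infty$. By Section 2.1 the resulting functions $F$ are consistent. Along a smooth curve, $b_0$ and $\Gamma$ can be chosen locally independent of the parameter. We have proved:

**Lemma 1.** *$\Phi$ is a bijection of $\mathcal S_-$, and $\Phi^{\pm1}$ preserve smooth curves. Formula (2.4) holds with $S$ the solution of (2.1).*

### 2.3 Nonisospectral flows

Define the real-linear recursion operator

$$\Lambda v=i(v_x+\mathfrak a_vu-u\mathfrak b_v),\qquad \mathfrak a_v=\partial^{-1}(vu^\dagger-uv^\dagger),\quad \mathfrak b_v=\partial^{-1}(v^\dagger u-u^\dagger v).$$

For real polynomials $f,h$, put

$$\mathcal N(u)=ih(\Lambda)u-if(\Lambda)(xu),\qquad\mathcal LF=ih(i\partial)F-if(i\partial)(xF).$$

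Direct calculation gives $\Lambda u=iu_x$, $\Lambda(xu)=i(xu)_x$ and

$$\Lambda^2u=-u_{xx}-2uu^\dagger u,\qquad i\Lambda^3u=u_{xxx}+3u_xu^\dagger u+3uu^\dagger u_x,$$

$$\Lambda^2(xu)=-(xu)_{xx}-2xuu^\dagger u-Au-uB.$$

Thus (1.1) with $\gamma=2$ is $u_t=\mathcal N(u)$ for $h=z^3$, $f=z^2$.

**Lemma 2.** *Let $u=\Phi(F)$ be a smooth curve in $\mathcal S_-$. At each time, $u_t=\mathcal N(u)$ if and only if $F_t=\mathcal LF$.*

*Proof.* For real $z$ let $\mathcal D=\partial_t+f(z)\partial_z$, $\Omega=\frac i2(h(z)-xf(z))$ and

$$v=\frac{f(\Lambda)-f(z)}{\Lambda-z}(xu)-\frac{h(\Lambda)-h(z)}{\Lambda-z}u,\qquad V=\Omega\sigma+\begin{pmatrix}\mathfrak a_v&v\\-v^\dagger&\mathfrak b_v\end{pmatrix}.$$

The equation $u_t=\mathcal N(u)$ is equivalent to $\mathcal DX-V_x+[X,V]=0$. If it holds, the normalization at $-\infty$ gives $\mathcal D\mu=V\mu-\Omega\mu\sigma$.

Fix $x$. Let $\hat F(z)=\int F(y)e^{izy}dy$, where $F$ has been cut off smoothly to the right of $x$. Let $\mathcal H$ be the space of tempered distributions $\int k(s)e^{-izs}ds$ with $k$ supported in $s\le0$. It is stable under $z$ and $\partial_z$.

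By (2.1), $\chi-\varphi\hat Fe^{-izx}\in\mathcal H$. Applying $\mathcal D-V-\Omega$ gives

$$\varphi\,(\mathcal D\hat F-ih\hat F)e^{-izx}\in\mathcal H.$$

Therefore $G=F_t-\mathcal LF$ satisfies $G(x)=-\int_0^\infty S_{11}(x,s)G(x-s)ds$ for every $x$. Gronwall's lemma gives $G=0$.

Conversely, suppose $F_t=\mathcal LF$. By the first part, the curve $\tau\mapsto\Phi^{-1}(u+\tau\mathcal N(u))$ also has tangent $\mathcal LF$ at $F$. By (2.2), curves with the same tangent have images with the same tangent. So $u_t=\mathcal N(u)$. ∎

**Remark.** The choice $h=0$, $f=-z^3$ is the cubic spectral law, for which no closed matrix equation was found in [1]. The equation is $u_t=i\Lambda^3(xu)$, and it contains nested integrals.

## 3 Solutions to the nonisospectral matrix mKdV equation-III

From now on the scattering data are those of a Schwartz datum $u_0$. Define

$$z_*=\max\big((Z\cap\mathbb R)\cup\{0\}\big),\qquad T_*=1/z_*\in(0,\infty].$$

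By Lemma 2 we have to solve

$$F_t=F_{xxx}+i(xF)_{xx}.\tag{3.1}$$

### 3.1 Construction of the solution

Fix $T<T_*$ and $z_*<b<b'<1/T$, and let $\Gamma$ return to $\mathbb R$ at $b$. Put

$$z=\frac{\zeta}{1-t\zeta},\qquad\theta=\frac{z^2-\zeta^2}{2}-zx.$$

For fixed $\zeta$, the function $e^{i\theta}dz/d\zeta$ solves (3.1). We define

$$F(x,t)=\frac1{2\pi}\int_{\mathbb R_t}\rho_l(\zeta)e^{i\theta}\frac{d\zeta}{(1-t\zeta)^2}+\frac1{2\pi}\int_{\Gamma_t}g(\zeta)e^{i\theta}\frac{d\zeta}{(1-t\zeta)^2}.\tag{3.2}$$

The subscript $t$ means that the escaped half-line $[1/t,\infty)$ is removed. The integrals are oscillatory at $\zeta=1/t$. At $t=0$ this is (2.9), and by Cauchy's theorem it does not depend on $\Gamma$.

Let $\kappa$ be a smooth cutoff that vanishes on the arc and on $(-\infty,b]$, and equals $1$ on $[b',\infty)$. Split $F=F_1+F_2$ with the weights $1-\kappa$ and $\kappa$.

In $F_1$, the factor $1-t\zeta$ stays away from zero, $\operatorname{Im}z$ is bounded and nonnegative, and the amplitudes decrease rapidly. We integrate by parts with $\partial_z=(1-t\zeta)^2\partial_\zeta$. There are no terms from the corners of $\Gamma$, because $g$ is holomorphic and smooth up to the boundary there. Hence $F_1\in C^\infty([0,T];\mathcal S_-)$.

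The second part is

$$F_2=\frac1{2\pi}\int_0^\infty q(t+1/z)\,e^{iz^2/2-izx}dz,\qquad q(w)=(\kappa\rho)(1/w)\,e^{-i/(2w^2)}.$$

Here $q$ is smooth on $[0,\infty)$ and vanishes for $w\ge1/b$. So the amplitude and its $t$-derivatives are symbols of order zero in $z$. The derivative of the phase is $z-x$, and integration by parts gives $F_2\in C^\infty([0,T];\mathcal S_-)$.

Since $(\partial_t+z^2\partial_z)(t+1/z)=0$, the function $F_2$ solves (3.1). So does $F_1$. Therefore $u=\Phi(F)$ solves (1.1) with datum $u_0$ on $[0,T_*)$.

The same estimates give an approximation that we need later. Insert the factor $\omega(z/\lambda-1)$ on the real part of the contours. The resulting functions $F^\lambda$ converge to $F$ in $\mathcal S_-$ as $\lambda\to\infty$.

### 3.2 Uniqueness

Let $u\in C^\infty([0,T];\mathcal S_-)$ solve (1.1) with $\|u\|\le C_0$, and let $F=\Phi^{-1}(u)$.

**Step 1: $F$ grows at most exponentially.** Consider (2.3) for the potential $\omega(x-b_1)u(x,t)$, with $\operatorname{Im}z\ge c_0=2C_0+1$. Every vector solution satisfies

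$$(y^\dagger\sigma y)_x\ge(\operatorname{Im}z-2C_0)|y|^2.$$

For $y$ in the span of $\psi e^{izx/2}$, the form $y^\dagger\sigma y$ is negative at large $x$, and hence for all $x$. Thus $\|\psi_1\psi_2^{-1}\|<1$.

Choose $b_0$ independent of $t$. At $x=b_0$ we have $\|\chi_1\|+\|\chi_2-I\|\le e^{1/4}-1$. The formula for $d$ then shows that $d$ is invertible and $\psi d^{-1}$ is bounded, uniformly in $b_1$ and $t$. By (2.7), $g$ is uniformly bounded on the line $\operatorname{Im}z=c_0$.

Move $\Gamma$ to this line in (2.9) and let $b_1\to\infty$. It follows that $e^{-c_0x}(1-\omega)F$ is bounded in $H^{-1}(\mathbb R)$, uniformly in $t$.

**Step 2: the linear problem.** Now let $F$ be the difference of the functions belonging to two such solutions with the same datum. Let $\rho_-$, $\rho_+$ and $p$ be the transforms $\int(\cdot)e^{izx}dx$ of $\omega F$, $(1-\omega)F$ and $[\mathcal L,\omega]F$. Uniformly in $t$:

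* $\rho_-$ is Schwartz on $\mathbb R$;
* $\rho_+$ is holomorphic and $O(|z|e^{\operatorname{Im}z})$ for $\operatorname{Im}z\ge c=c_0+1$;
* $p$ is entire and bounded on $\overline{\mathbb C}_+$, since $[\mathcal L,\omega]F$ is supported in $[0,1]$.

Equation (3.1) gives $(\partial_t+z^2\partial_z-iz^3)\rho_\pm=\pm p$. For $\operatorname{Im}w<0$ define

$$J(w,t)=\int_0^tp(z_s,s)e^{-iz_s^2/2}ds,\qquad z_s=\frac1{w-s}.$$

The function $J-e^{-iz_t^2/2}\rho_+(z_t,t)$ is holomorphic on the disc $\{w:\operatorname{Im}z_t>c\}$. It is locally independent of $t$ and vanishes at $t=0$. The discs for nearby times overlap, so it vanishes for all $t$. Thus

$$\mathcal I(z)=e^{iz^2/2}J(t+1/z,t)$$

continues $\rho_+(\cdot,t)$ to all of $\mathbb C_+$.

Write $w=w_1-i\tau$ with $\tau>0$. Since $|e^{-iz^2/2}|=e^{\operatorname{Re}z\operatorname{Im}z}$, the integrand of $J$ is bounded for $s\ge w_1$. There are three cases.

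* If $w_1+\tau\le0$, then $J$ is bounded.
* If $s_0=w_1+\tau\in(0,t]$, then $z_{s_0}=(-1+i)/(2\tau)$. For $\tau<1/(2c)$, the bound on $\rho_+$ gives $J(w,s_0)=O(\tau^{-1}e^{1/(2\tau)-1/(4\tau^2)})$. For other $\tau$, all $|z_s|\le2c$. So $J(w,t)$ is again bounded.
* If $w_1+\tau>t$, then $|z_s|\le\sqrt2|z_t|$ for $s\le t$, so $|J|\le Ce^{|z_t|^2}$.

Hence $|\mathcal I(z)|\le Ce^{2|z|^2}$.

The same estimates give the boundary value of $J$ at real $w$. It is the integral over $[w,t]$ if $0<w<t$, and over $[0,t]$ if $w\notin[0,t]$. Integrating the equation for $\rho_-$ along its characteristic gives exactly these values for $-e^{-iz^2/2}\rho_-$. In the first case we use that $\rho_-(z_s,s)\to0$ as $s\downarrow w$.

So $\mathcal I=-\rho_-$ almost everywhere on $\mathbb R$. By the Phragmén–Lindelöf theorem, $\mathcal I=O(\langle z\rangle)$ in the strip $0<\operatorname{Im}z<c$. Moving the inversion contour of $\rho_+$ to $\mathbb R$ gives $(1-\omega)F=-\omega F$. Hence $F=0$.

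### 3.3 Behavior as $x\to+\infty$

We return to the solution (3.2). Let $s_j$ denote the ordered singular values. We prove that, uniformly for $0<t\le T<T_*$,

$$s_j(u(x,t))=\Big(\frac1{2\pi}\log\big[1+s_j(\rho(1/t))^2\big]\Big)^{1/2}+O(x^{-1/2}).\tag{3.3}$$

It suffices to prove this for $u^\lambda=\Phi(F^\lambda)$, uniformly in $\lambda\ge2x$. Below, $x\ge x_0(T)$ is large, and

$$\zeta=\frac z{1+tz},\qquad\eta=z-x,\qquad\theta=\frac{\eta^2-x^2-\zeta^2}2.$$

The initial data $D,\rho,g,\tilde\rho,\tilde g$ are evaluated at $\zeta$. Write $Z_t$ for the image of $Z$ in the $z$-plane.

**Step 1: the analytic matrix.** Write $F^\lambda(y)=\frac1{2\pi}\int e^{-izy}d\nu(z)$. The measure $\nu$ is carried by two bounded contours, with Lipschitz densities that vanish at the endpoints. Let $\mu=(\varphi,\chi)$ now belong to $u^\lambda$. By (2.1) and (2.4), the bounded function

$$\mathcal X(z)=e_2-\frac1{2\pi i}\int\frac{\varphi(x,z')e^{-iz'x}d\nu(z')}{z'-z}$$

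equals $\chi$ in $\mathbb C_-$. In $\mathbb C_+$, put $m=(\varphi,\mathcal X)$ outside the arc and $m=(\varphi,\mathcal X-\varphi ge^{i\theta})$ inside it.

By the Plemelj formula, $m$ is meromorphic and bounded away from $Z_t$, and $m\mathsf U(ge^{i\theta})$ is bounded near $Z_t$. On $\mathbb R$,

$$m=\mu\,\mathsf U(-Re^{i\eta^2/2}),\qquad R(z)=\mathbf 1_{z>-1/t}\,\omega(z/\lambda-1)\,\rho\,e^{-i(x^2+\zeta^2)/2}.$$

In particular $\det m=1$. Also $m\to I$ and $iz\,m_{12}\to u^\lambda(x)$ as $z\to i\infty$.

**Step 2: the diagonal factor.** The Wiener–Masani theorem [12] states that a Hermitian weight on $\mathbb R$ lying between $C^{-1}$ and $C$ equals $\varepsilon^\dagger\varepsilon$ almost everywhere, with $\varepsilon$ holomorphic in $\mathbb C_+$ and $\|\varepsilon^{\pm1}\|\le C^{1/2}$.

Apply it blockwise to the weight equal to $I$ on $(-1/t,x)$ and to $(DD^\dagger)^{-1}$ elsewhere. On the latter set $\zeta\ge b$, so the bounds are uniform. Put

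$$\Delta=\varepsilon D=\operatorname{diag}(\delta_1,\delta_2),\qquad\varepsilon=\operatorname{diag}(\varepsilon_1,\varepsilon_2).$$

Then $\Delta$ is unitary on $\mathbb R\setminus[-1/t,x]$. By reflection it is holomorphic at infinity, and we normalize $\Delta(\infty)=I$.

Let $R_0=R(x)$ and

$$\nu_1=\tfrac1{2\pi}\log(I+R_0R_0^\dagger),\quad\nu_2=\tfrac1{2\pi}\log(I+R_0^\dagger R_0),\quad\Delta_0=\operatorname{diag}(\eta^{i\nu_1},\eta^{-i\nu_2}).$$

On the half-disc $|\eta|<x/2$, the number $1/\zeta=t+1/z$ lies within $2/x$ of $[0,T]$. There $D^{\pm1}$, and $\rho$ on the real axis, are Lipschitz functions of $1/\zeta$. Hence $H=\Delta\Delta_0^{-1}$ and $H^{-1}$ are uniformly bounded. By (2.6), $H^\dagger H=I+O(|\eta|/x^2)$ on the diameter.

Extend $H$ to the lower half-disc by $(H(\bar\eta)^\dagger)^{-1}$. In the variable $s=2\eta/x$ its jump is $O(|s|)$. Cauchy's formula shows that $H$ has the same limit $H_0$ at $s=0$ from both sides, with nontangential error $O(|s\log|s||)$. Thus $H_0$ is block diagonal and unitary. Put $H_0\Delta_0=\operatorname{diag}(\delta_1^0,\delta_2^0)$. Then

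$$\delta_j=\delta_j^0+O\big((|\eta|/x)^{1/2}\big)\qquad\big(|\eta|\le x/4,\ \ \pi/8\le\arg\eta\le7\pi/8\big).\tag{3.4}$$

**Step 3: triangular factors.** Let $\kappa_0\in C_c^\infty(\mathbb C)$ equal $1$ near $Z$ and vanish near $[b,\infty)$. Define

$$\tilde R(z)=e^{ix^2/2}\Big\{\big[\kappa_0\tilde ge^{i\zeta^2/2}\big](z)+\big[\mathbf 1_{z>-1/t}(\tilde\rho-\kappa_0\tilde g)e^{i\zeta^2/2}\big](\operatorname{Re}z)\Big\},$$

where $\kappa_0$ is also evaluated at $\zeta$. The first term has uniformly bounded support in $z$. The function $\tilde\rho-\kappa_0\tilde g$ is Schwartz in $\zeta$, and $d\zeta/dz=\zeta^2/z^2$. Hence $|\bar\partial\tilde R|\le C\langle\operatorname{Re}z\rangle^{-2}$ off $Z_t$.

Let $\Theta(\arg\eta)$ be smooth, equal to $1$ within angle $\pi/8$ of the real axis and to $0$ beyond angle $\pi/4$. For large $x$ it equals $1$ on the support of the first term of $\tilde R$. Define

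$$G=\begin{cases}\mathsf U\big(-\Theta\,\delta_1R(\operatorname{Re}z)\delta_2^{-1}e^{i\eta^2/2}\big),&\operatorname{Re}\eta\ge0,\\ \mathsf L\big(\Theta\,\varepsilon_2\tilde R\varepsilon_1^{-1}e^{-i\eta^2/2}\big),&\operatorname{Re}\eta<0,\end{cases}\qquad N=m(G\Delta)^{-1}.$$

The matrix $N$ is unitary almost everywhere on $\mathbb R$. On $z>x$ and on $z<-1/t$ it equals $\mu\Delta^{-1}$. On the remaining interval it equals

$$\mu\,\big[\mathsf U(-\rho e^{i\theta})D^{-1}\mathsf L(-\tilde\rho e^{-i\theta})\big]\,\varepsilon^{-1},$$

and the bracket is unitary by (2.5).

For fixed $x,t,\lambda$, the matrix $N$ is also bounded. Near $Z_t$ this holds because $\mathsf U(-ge^{i\theta})D^{-1}\mathsf L(-\tilde ge^{-i\theta})$ is bounded, by (2.8). Elsewhere each factor is bounded. Since $\det N=1/\det\varepsilon$, the inverse $N^{-1}$ is bounded too.

**Step 4: the model problem.** Define $G_0$ like $G$, with the two amplitudes replaced by

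$$\delta_1^0R_0(\delta_2^0)^{-1}\qquad\text{and}\qquad-\delta_2^0(I+R_0^\dagger R_0)^{-1}R_0^\dagger(\delta_1^0)^{-1}.$$

There is a matrix $N_0$ in $\mathbb C_+$ with the following properties:

* $N_0^{\pm1}$ are bounded, uniformly for bounded $R_0$;
* $N_0$ is unitary on $\mathbb R$, and $N_0G_0$ is holomorphic;
* $N_0=I+N_1/\eta+O(\eta^{-2})$, and the singular values of $(N_1)_{12}$ are the square roots of the eigenvalues of $\nu_1$.

For $n=1$ and $H_0=I$ this is the parabolic cylinder parametrix [13,10], with the edges of the lenses smoothed by $\Theta$. The general case follows from the singular value decomposition of $R_0$ and conjugation by $H_0$.

**Step 5: the error.** The matrix $E=NN_0^{-1}$ is bounded and is unitary on $\mathbb R$. It satisfies

$$\bar\partial E=EW,\qquad W=N_0\,\bar\partial(G_0-G)\,N_0^{-1}.$$

Note that $\varepsilon_2\tilde R\varepsilon_1^{-1}=\delta_2(d\tilde Ra)\delta_1^{-1}$. By (2.6) and (3.4), on the support of $\Theta$ we have

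$$|W|\le C\Big[\langle\operatorname{Re}z\rangle^{-2}+\lambda^{-1}\mathbf 1_{[\lambda,2\lambda]}(\operatorname{Re}z)+(x|\eta|)^{-1/2}\mathbf 1_{\Theta'\ne0}\Big]e^{-|\operatorname{Re}\eta|\operatorname{Im}\eta},$$

and $W=0$ elsewhere. Integrating the exponential in $\operatorname{Im}\eta$ gives a factor $O(\langle\operatorname{Re}\eta\rangle^{-1})$. Hence

$$\|W\|_{L^1}=O(x^{-1/2}),\qquad\|W\|_{L^3}=O(x^{-1/3}).$$

Extend $E$ to $\mathbb C_-$ by $(E(\bar z)^\dagger)^{-1}$, and $W$ by $-W(\bar z)^\dagger$. There is no jump on $\mathbb R$, and $E\to I$ as $\eta\to i\infty$. By Liouville's theorem,

$$E(z)=I+\frac1\pi\iint\frac{E(z')W(z')}{z-z'}\,dA(z').$$

The integral operator has norm $O(x^{-1/3})$ on $L^\infty$, so $\|E\|_\infty\le2$. Since $W$ vanishes in a sector around the imaginary $\eta$-axis, $\eta(E-I)=O(x^{-1/2})$ on that axis. There $G=I$ and $m=EN_0\Delta$. Consequently

$$u^\lambda(x)=i(N_1)_{12}+O(x^{-1/2}).$$

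Finally, $R_0$ equals $\rho(1/t)+O(1/x)$ up to a scalar phase. This proves (3.3).

### 3.4 Behavior as $t\to\infty$

Assume $Z\cap[0,\infty)=\varnothing$, and put

$$F_\infty(x)=\frac{\rho(0)}{2\pi}\int_0^\infty e^{iz^2/2-izx}dz.\tag{3.5}$$

This function is continuous, is $O(1/|x|)$ at $-\infty$, and has a bounded Fourier transform. Its operators $M_x$ are therefore bounded and skew-adjoint, and (2.2) defines $u_\infty=\Phi(F_\infty)$.

**Continuity of $\Phi$.** Suppose $F_k\in\mathcal S_-$ converges to $F_\infty$ uniformly and in $L^2$ on every left half-line, and let $x_k\to x$. By Young's inequality, the operators $M_{x_k}$ of $F_k$ converge on the dense set $C_c(0,\infty)$. Their resolvents have norm at most one, so they converge strongly. Hence the master functions converge in $L^2(0,\infty)$, and $\Phi(F_k)\to u_\infty$ locally uniformly.

**Convergence.** We may now take $b<b'<0$ in the splitting $F=F_1+F_2$. Fix a left half-line.

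In $F_1$, $|\zeta|$ is bounded below, so $z=O(1/t)$ and $dz/d\zeta=O(t^{-2})$. One integration by parts gives $|F_1|\le C\min(t^{-2},|x|^{-1})$.

In $F_2-F_\infty$, the amplitude of $e^{iz^2/2-izx}$ is

$$\mathbf 1_{z>-1/t}\,\kappa(\zeta)\rho(\zeta)e^{-i\zeta^2/2}-\rho(0)\mathbf 1_{z>0}.$$

On $z<0$ it is bounded and supported in $(-1/t,0)$. This part contributes $O(1/t)$ uniformly and $O(t^{-1/2})$ in $L^2$. On $z>0$ it vanishes at $z=0$ and has total variation $O(1/t)$. By van der Corput's lemma, this part contributes $O(t^{-1}\langle x\rangle^{-1})$. Thus $u(\cdot,t)\to u_\infty$ locally uniformly.

**The limiting equation.** Define $F^\tau\in\mathcal S_-$ by inserting the factor $1-\omega(z/\tau-1)$ in (3.5). Then $F^\tau\to F_\infty$ uniformly and in $L^2$ as $\tau\downarrow0$. Apply Lemma 2 with $h=z^2$ and $f=z$. For $u^\tau=\Phi(F^\tau)$ it gives

$$d\Phi_{F^\tau}[\mathcal LF^\tau]=-i\big[u^\tau_{xx}+2u^\tau u^{\tau\dagger}u^\tau+i(xu^\tau)_x\big].$$

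The Fourier transform of $\mathcal LF^\tau$ is $\rho(0)(z/\tau)\,\omega'(z/\tau-1)e^{iz^2/2}$. It is uniformly bounded and supported in $[\tau,2\tau]$. So $\mathcal LF^\tau\to0$ uniformly and in $L^2$, and its Hankel operators are uniformly bounded and tend strongly to zero.

Differentiating (2.2) now shows that the left side tends to zero pointwise and locally boundedly. Hence

$$u_\infty''+2u_\infty u_\infty^\dagger u_\infty+i(xu_\infty)'=0\tag{3.6}$$

holds in distributions, and therefore classically. This is the similarity reduction of the focusing matrix NLS equation. The singular value decomposition of $\rho(0)$ splits $u_\infty$ into scalar solutions. The scalar equation is the one related to Painlevé IV in [14].

**The limit is nonzero if $\rho(0)\neq0$.** For $F\in\mathcal S_-$, take the real part of the trace of (2.1) at $s=0$. By (2.4) and skew-adjointness, with Hilbert–Schmidt norms,

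$$\|S(x,\cdot)\|_{L^2}^2-\|S(x',\cdot)\|_{L^2}^2=2\int_{x'}^x|u|^2dy.$$

This identity passes to the limit $F_\infty$. There $S(x',\cdot)\to0$ as $x'\to-\infty$, while $S(x,\cdot)\ne0$ if $\rho(0)\ne0$. So $u_\infty\not\equiv0$ in that case.

## 4 Reduction

If $u$ solves (1.1), so does $u^{\mathrm T}$, because transposition exchanges the roles of $A$ and $B$. By Section 3.2, a symmetric datum therefore has a symmetric solution. For $n=2$, the substitution (1.2) gives a solution $(q_1,q_0,q_2)$ of NTCmKdV-III. No condition on ranks or polarizations is needed.

In [1], $\partial^{-1}$ is written as $\frac12(\int_{-\infty}^x-\int_x^\infty)$. For decaying solutions this changes $A$ and $B$ by Hermitian matrices $c_1(t)$ and $c_2(t)$. The two forms are related by the unitary gauge $u\mapsto g_1ug_2$, where $g_1'=ic_1g_1$ and $g_2'=ig_2c_2$. By (3.3), only the one-sided integral converges for general data.

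## 5 Solutions to the NTCmKdV-III equation

**Theorem 1.** *Let $\gamma=2$ and let $u_0$ be any $n\times n$ Schwartz function, with reflection coefficient $\rho$. Let $T_*$ be the reciprocal of its largest positive spectral singularity, or $\infty$ if there is none.*

*(i) For every $T<T_*$, equation (1.1) with datum $u_0$ has exactly one solution in $C^\infty([0,T];\mathcal S_-)$ that is bounded on $\mathbb R\times[0,T]$. It is $u=\Phi(F)$, with $F$ given by (3.2).*

*(ii) The tail formula (3.3) holds. In particular, for $0<t<T_*$,*

$$\lim_{x\to+\infty}\operatorname{tr}(uu^\dagger)(x,t)=-\frac1\pi\log|\det d(1/t)|.\tag{5.1}$$

*(iii) If $T_*<\infty$, then $\sup_x\|u(x,t)\|\to\infty$ as $t\uparrow T_*$. There is no solution in the class of (i) for any $T\ge T_*$.*

*(iv) If there is no spectral singularity in $[0,\infty)$, then $u(\cdot,t)\to\Phi(F_\infty)$ locally uniformly as $t\to\infty$. The limit depends only on $\rho(0)$, solves (3.6), and vanishes identically if and only if $\rho(0)=0$.*

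*(v) If $u_0$ is symmetric, so is $u$. Hence (i)–(iv) hold for NTCmKdV-III with arbitrary Schwartz data $q_1,q_0,q_2$.*

*Proof.* Section 3.1 gives existence. The solution is bounded for $x\le x_0(T)$ because it is a smooth curve in $\mathcal S_-$, and for $x\ge x_0(T)$ by (3.3). Section 3.2 gives uniqueness.

Formula (5.1) follows from (3.3) and (2.6). Its right side tends to $+\infty$ as $t\uparrow T_*$, since $\det d(1/T_*)=0$. Together with uniqueness, this proves (iii). Parts (iv) and (v) were proved in Sections 3.4 and 4. ∎

**Example.** Let $u_0=\operatorname{diag}(c_1,c_2)e^{-iz_0x}\operatorname{sech}x$ with $z_0>0$ and $c_j>0$. By [15], $d$ is diagonal, and on the real axis

$$|d_{jj}(z)|^2=1-\frac{\sin^2\pi c_j}{\cosh^2\big(\pi(z-z_0)/2\big)}.$$

There are three cases.

* If both $c_j$ are integers, the datum is reflectionless. The solution is global, has no tail, and tends locally to zero.
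* If some $c_j$ lies in $\frac12+\mathbb Z$, the lifespan is exactly $1/z_0$.
* Otherwise the solution is global, is not square integrable for any $t>0$, and converges to a nonzero solution of (3.6).

## 6 Conclusion

We have extended the Cauchy matrix solutions of NTCmKdV-III to a solution of its initial value problem for all Schwartz data, including data with multiple eigenvalues, infinitely many eigenvalues or spectral singularities. The reflection coefficient at $1/t$ gives the amplitude of the tail at time $t$. Its largest positive singularity gives the lifespan, and its value at zero gives the long-time limit.

We have not determined the phase of the tail, or whether unbounded continuations exist beyond $T_*$. The long-time behavior when $0$ is a spectral singularity also remains open.
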